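\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\c}{\mathbf{c}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title[Small covers over wedged polygons]{A short proof of the classification of small covers over wedged polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park used their theory of puzzles to classify the small covers over a wedged polygon up to Davis--Januszkiewicz equivalence. We prove their theorem directly from the characteristic matrix. The non-singularity condition asks that certain principal minors equal $1$. The minors of orders one and two give exactly the conditions of the theorem, and under these conditions a nesting of arcs makes the matrices of all other minors unitriangular. The same computation over the integers recovers the classification of real toric manifolds over wedged polygons.
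\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \emph{small cover} is a closed $n$-manifold on which $\Z_2^n$ acts locally standardly with a simple polytope as quotient. Davis and Januszkiewicz \cite{DJ} showed that the small covers over a given polytope are encoded by matrices over $\Z_2$ with certain non-zero minors. Basic examples are the real loci of smooth projective toric varieties. The real locus of any smooth complete toric variety is called a \emph{real toric manifold}.

Few infinite families of polytopes admit an explicit list of small covers. For products of simplices, one was obtained by Choi, Masuda and Suh \cite{CMS}; see also \cite{Choi}. Another family is given by the \emph{wedged polygons} $P_m(J)$, the complexes produced from an $m$-gon by repeated simplicial wedges. Choi and Park treated $m=5$ in \cite{CP1}, and in \cite[Theorem~4.1]{CP} they settled every $m$ and $J$. (We use the numbering of the arXiv version of \cite{CP}.) Their answer is that a small cover over $P_m(J)$ amounts to a small cover over the polygon together with a sequence of pairwise related \emph{e-sets}.

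Their proof is the only earlier one known to us. It rests on the puzzle theorem \cite[Theorem~5.4]{CP2}, which describes a characteristic map over $P_m(J)$ by a labeling of the graph of a product of simplices with characteristic maps over $P_m$. One determines the edges and squares that may occur in such a labeling, and then shows by a case analysis on triples of e-sets that relatedness survives each move along the graph. Choi and Vall\'ee \cite{CV} later recast the puzzle method in linear algebra and derived an algorithm from it.

Our purpose is to prove the theorem without puzzles. We write the minors of a characteristic matrix as principal minors (Lemma~\ref{lem:minor}). Those of order one produce the e-sets, and those of order two say that the e-sets are related. All others are then automatically $1$, because every non-zero off-diagonal entry forces a strict inclusion between two unions of arcs. Apart from the Davis--Januszkiewicz correspondence, only elementary linear algebra is used.

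Several ingredients are borrowed. The statements and the notions of e-set and relatedness belong to \cite{CP}. Our normal form is a variant of the standard form of \cite{CP2}. Principal minors and unitriangular matrices were used for cubes and products of simplices by Masuda and Panov \cite{MP}, in \cite{CMS}, and in \cite{Choi}. Viewing a row of the matrix as a piecewise linear function is the usual device of support functions \cite{Fulton}. What we add is the reduction to such minors for each edge of the polygon separately, and the nesting argument that evaluates them.

Section~\ref{sec:background} fixes notation and computes the minors, and Section~\ref{sec:esets} introduces e-sets. The classification is proved in Section~\ref{sec:main}. Section~\ref{sec:real}, on which the main theorem does not depend, reproves the description of real toric manifolds in \cite{CP}. Section~\ref{sec:summary} records the resulting matrices and gives an example.

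\section{Backgrounds}\label{sec:background}
Let $m\ge 3$, and let $P_m$ be the boundary complex of a polygon with vertices $[m]=\{1,\dotsc,m\}$ in cyclic order. Fix a tuple $J=(j_1,\dotsc,j_m)$ of positive integers.

\begin{definition}[\cite{BBCG}]
The complex $P_m(J)$ has $j_p$ vertices $p_1,\dotsc,p_{j_p}$ for each $p\in[m]$, called the \emph{copies} of $p$. A set $F$ of vertices is a face if and only if $\{p\mid F\text{ contains all copies of }p\}$ is a face of $P_m$.
\end{definition}

We identify $p_1$ with $p$ and denote the set of remaining vertices by $W$. If $u\in W$ is a copy of $p$, we write $\bar u=p$. A facet is obtained by choosing an edge $\sigma$ of $P_m$ and omitting one copy of each $p\notin\sigma$. Let $U$ be the set of omitted vertices that lie in $W$. Then the facet is
\[
 F(\sigma,U)=\sigma\cup\{\bar u\mid u\in U\}\cup(W\setminus U).
\]
The pairs $(\sigma,U)$ which occur are those for which the vertices $\bar u$, $u\in U$, are distinct and lie outside $\sigma$. We call them \emph{admissible}. Every facet has $n=|W|+2$ vertices.

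Let $R$ be $\Z_2$ or $\Z$; the integers are needed only in Section~\ref{sec:real}. A \emph{characteristic matrix} over $P_m(J)$ is a matrix over $R$ with $n$ rows and a column for each vertex, whose minor on every facet is a unit. Its \emph{D-J class} is its orbit under left multiplication by $GL(n,R)$. By \cite{DJ}, the D-J classes for $R=\Z_2$ correspond bijectively to the small covers over the simple polytope dual to $P_m(J)$, up to weakly equivariant homeomorphisms covering the identity (\emph{D-J equivalence}).

Since $W$ is a face, row operations bring any characteristic matrix to the form
\begin{equation}\label{eq:form}
 \Lambda=\begin{pmatrix}\lambda&0\\ X&I\end{pmatrix},
\end{equation}
where the two blocks of columns are indexed by $[m]$ and $W$, and $\lambda$ has two rows. The minor on $F(\sigma,\varnothing)$ is $\det(\lambda|_\sigma)$, so $\lambda$ is a characteristic matrix over $P_m$. We regard $\lambda$ as a map $[m]\to R^2$, and write the row of $X$ indexed by $u\in W$ as
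\[
 x_u-\delta_{\bar u},\qquad x_u\colon[m]\to R,
\]
where $\delta_p$ is the indicator function of $p$.

Call a function $[m]\to R$ \emph{linear} if it equals $\ell\circ\lambda$ for a linear form $\ell$ on $R^2$. The row operations preserving the shape \eqref{eq:form} are given by the matrices $\left(\begin{smallmatrix}A&0\\B&I\end{smallmatrix}\right)$. They replace $\lambda$ by $A\lambda$ and add arbitrary linear functions to the $x_u$, and $A\lambda=\lambda$ only if $A=I$. Hence, once we fix a representative $\lambda$ of each D-J class over $P_m$, \emph{a D-J class over $P_m(J)$ is the same as a choice of $\lambda$ and of functions $x_u$ modulo linear functions, such that \eqref{eq:form} is characteristic.}

For a function $x\colon[m]\to R$ and an edge $\sigma$, there is a unique linear form $\ell_\sigma$ such that
\[
 x^\sigma:=x-\ell_\sigma\circ\lambda
\]
vanishes on $\sigma$. We call the $\ell_\sigma$ the \emph{forms of $x$}. The function $x^\sigma$ depends only on $x$ modulo linear functions, and
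\begin{equation}\label{eq:difference}
 x^\sigma(q)=(\ell_\tau-\ell_\sigma)(\lambda(q))\qquad\text{for every edge }\tau\ni q.
\end{equation}

\begin{lemma}\label{lem:minor}
Let $\lambda$ be characteristic over $P_m$, let the $x_u$ be arbitrary, and let $(\sigma,U)$ be admissible. List the columns of $F(\sigma,U)$ as those of $F(\sigma,\varnothing)$, with $\bar u$ in place of $u$ for $u\in U$. Then the minor of \eqref{eq:form} on $F(\sigma,U)$ is $(-1)^{|U|}\det(\lambda|_\sigma)\,\Delta(\sigma,U)$, where
\[
 \Delta(\sigma,U)=\det\bigl(\delta_{uv}-x_u^\sigma(\bar v)\bigr)_{u,v\in U}.
\]
\end{lemma}
\begin{proof}
Using the first two rows, replace each $x_u$ by $x_u^\sigma$. Expand along the columns in $W\setminus U$, which are coordinate vectors. Since $x_u^\sigma-\delta_{\bar u}$ vanishes on $\sigma$ for $u\in U$, what remains is block triangular, with diagonal blocks $\lambda|_\sigma$ and $(x_u^\sigma(\bar v)-\delta_{uv})_{u,v\in U}$.
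\end{proof}

\section{The e-sets of $P_m$}\label{sec:esets}
In this section and the next, $R=\Z_2$. A characteristic map $\lambda$ over $P_m$ then assigns to each vertex one of the three non-zero vectors $\a,\b,\c$ of $\Z_2^2$, with different values at adjacent vertices.

A subset $S\subset[m]$ of even cardinality determines a coloring of the edges of $P_m$ in black and white which changes exactly at the vertices of $S$. It is unique up to exchanging the colors. For an edge $\sigma$, let $\Omega_\sigma(S)$ be the subcomplex consisting of the edges whose color differs from that of $\sigma$, together with their endpoints. For a vertex $q\notin S$, put $\Omega_q(S)=\Omega_\tau(S)$, where $\tau$ is either edge at $q$.

\begin{definition}[{\cite[Section~6]{CP}}]\label{def:eset}
An \emph{e-set} compatible with $\lambda$ is a pair $(p,S)$, where $p\in[m]$ and $S$ is a subset of $\lambda^{-1}(\lambda(p))$ of even cardinality. Two such e-sets $(p,S)$ and $(q,T)$ are \emph{$\lambda$-related} if
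\[
 \lambda(p)=\lambda(q)\qquad\text{or}\qquad\Omega_q(S)\cap\Omega_p(T)=\varnothing.
\]
\end{definition}

If $\lambda(p)\ne\lambda(q)$, then $q\notin S$ and $p\notin T$, so the second condition makes sense. It holds whenever $S$ or $T$ is empty. Thus the definition combines types~1 and~2 of \cite{CP}. There $\Omega_q(S)$ denotes the vertex set of our subcomplex, which does not affect disjointness.

\begin{lemma}\label{lem:eset}
Fix $p\in[m]$. Modulo linear functions, the functions $x$ with $x^\sigma(p)=0$ for all edges $\sigma$ correspond bijectively to the e-sets $(p,S)$ compatible with $\lambda$. Under this correspondence,
\begin{equation}\label{eq:entry}
 x^\sigma(q)=1\iff\lambda(q)\ne\lambda(p)\ \text{ and }\ \sigma\in\Omega_q(S).
\end{equation}
\end{lemma}
\begin{proof}
To give $x$ is to give forms $\ell_\sigma$ such that, at each vertex $s$, the forms of the two edges at $s$ agree on $\lambda(s)$. Adding a linear function to $x$ adds one and the same form to all $\ell_\sigma$.

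Let $\phi$ be the non-zero form vanishing on $\lambda(p)$, so that $\phi(\lambda(s))=0$ exactly when $\lambda(s)=\lambda(p)$. By \eqref{eq:difference}, the condition on $x$ says that all $\ell_\sigma$ agree on $\lambda(p)$. We may therefore arrange that $\ell_\sigma\in\{0,\phi\}$ for all $\sigma$, and the only freedom left is to exchange $0$ and $\phi$. So the class of $x$ is a coloring of the edges by two colors, up to exchange, which changes only at vertices $s$ with $\lambda(s)=\lambda(p)$. Recording the set $S$ of changes gives the bijection. Finally, $\ell_\tau-\ell_\sigma$ is $\phi$ if $\sigma$ and $\tau$ have different colors and $0$ otherwise, so \eqref{eq:difference} gives \eqref{eq:entry}.
\end{proof}

\section{Classification of small covers over $P_m(J)$}\label{sec:main}
Let $DJ(m,J)$ be the set of pairs $(\lambda,\cE)$, where $\lambda$ is a D-J class over $P_m$ and $\cE=\bigl((\bar u,S_u)\bigr)_{u\in W}$ is a family of pairwise $\lambda$-related e-sets compatible with $\lambda$. In other words, $\cE$ is a sequence containing $j_p-1$ e-sets with first entry $p$ for each $p\in[m]$.

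\begin{theorem}[{Choi--Park \cite[Theorem~4.1]{CP}}]\label{thm:main}
The small covers over $P_m(J)$, up to D-J equivalence, are in bijection with $DJ(m,J)$.
\end{theorem}
\begin{proof}
Fix $\lambda$. By Section~\ref{sec:background}, we must find the functions $x_u$, modulo linear functions, for which $\Delta(\sigma,U)=1$ for all admissible $(\sigma,U)$.

\smallskip
\emph{Minors of order one.} We have $\Delta(\sigma,\{u\})=1-x_u^\sigma(\bar u)$ if $\bar u\notin\sigma$, while $x_u^\sigma(\bar u)=0$ holds automatically if $\bar u\in\sigma$. By Lemma~\ref{lem:eset}, these minors are all $1$ if and only if each $x_u$ is given by an e-set $(\bar u,S_u)$. Assume this from now on. For $u,v\in W$, we abbreviate their e-sets to $(p,S)$ and $(q,T)$.

\smallskip
\emph{Minors of order two.} We have $\Delta(\sigma,\{u,v\})=1-x_u^\sigma(q)\,x_v^\sigma(p)$. By \eqref{eq:entry}, the product $x_u^\sigma(q)\,x_v^\sigma(p)$ is non-zero exactly when
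\[
 \lambda(p)\ne\lambda(q)\quad\text{and}\quad\sigma\in\Omega_q(S)\cap\Omega_p(T).
\]
In that case $p\ne q$ and $p,q\notin\sigma$, so $(\sigma,\{u,v\})$ is admissible. Moreover, if $\lambda(p)\ne\lambda(q)$ and the two subcomplexes share a vertex, then they share an edge. Indeed, $S\cap T=\varnothing$, so one of the subcomplexes contains both edges at that vertex, and the other contains at least one. Hence the minors of order two are all $1$ if and only if the e-sets are pairwise $\lambda$-related. Assume this as well.

\smallskip
\emph{All other minors.} Fix $\sigma$. We claim that
\begin{equation}\label{eq:nest}
 x_u^\sigma(\bar v)=1\quad\Longrightarrow\quad\Omega_\sigma(S_v)\subsetneq\Omega_\sigma(S_u).
\end{equation}
By \eqref{eq:entry}, the hypothesis means that $\lambda(p)\ne\lambda(q)$ and $\sigma\in\Omega_q(S)$. Thus $S\ne\varnothing$, and $\Omega_q(S)$ and $\Omega_\sigma(S)$ are the two color classes of $S$. By relatedness, $\Omega_p(T)$ is disjoint from $\Omega_q(S)$. It therefore lies in $\Omega_\sigma(S)$ and misses the vertices of $S$, which belong to both classes. It also misses $\sigma$, so $\Omega_p(T)=\Omega_\sigma(T)$. This proves \eqref{eq:nest}.

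Now list the elements $u\in U$ in order of decreasing size of $\Omega_\sigma(S_u)$. By \eqref{eq:nest}, the matrix defining $\Delta(\sigma,U)$ is upper triangular with ones on the diagonal. Hence $\Delta(\sigma,U)=1$.
\end{proof}

\begin{remark}
This is the same bijection as in \cite{CP}. Let $u$ have the e-set $(p,S)$, and take $x_u=x_u^\sigma$ for some edge $\sigma$. The quotient of \eqref{eq:form} by the columns in $W$ is $\lambda$. If we use the column $p$ instead of $u$, and then rename $u$ as $p$, the quotient is $r\mapsto\lambda(r)+x_u^\sigma(r)\lambda(p)$. This map is $\lambda$ with the two values other than $\lambda(p)$ exchanged on $\Omega_\sigma(S)$, which is the inversion $\operatorname{inv}_S\lambda$ of \cite{CP}.

In \cite[Section~3]{CP}, two e-sets with $p\ne q$ are first called related when they span a realizable square, that is, when both arise in this way from one characteristic matrix over the wedge of $P_m$ at $p$ and $q$. The case $|W|=2$ of our proof shows that this agrees with Definition~\ref{def:eset}. So the theorem is proved for either definition.
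\end{remark}

\section{Real toric manifolds over $P_m(J)$}\label{sec:real}
A small cover over $P_m(J)$ is a real toric manifold if its D-J class contains the mod~$2$ reduction of the matrix of primitive ray generators of a complete non-singular fan with underlying complex $P_m(J)$. For $m=3$, the only small cover is a real projective space, so we assume $m\ge4$. We use two standard facts \cite[Sections~3.1 and~2.5]{Fulton}.
\begin{enumerate}
 \item[(F1)] In a complete non-singular fan, the cones containing a given cone project, modulo its span, to a complete non-singular fan over the link.
 \item[(F2)] A complete non-singular plane fan with at least four rays refines the fan of a Hirzebruch surface. In particular, it has two opposite rays.
\end{enumerate}

\begin{definition}[{\cite[Section~6]{CP}}]
Distinct vertices $p,q$ have \emph{property RT} with $\lambda$ if $\lambda(p)=\lambda(q)$ and, on each of the two open arcs between them, $\lambda$ either omits the value $\lambda(p)$ or takes all three values.
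\end{definition}

Equivalently, $\lambda(p)=\lambda(q)$ and the word read along each closed arc from $p$ to $q$ is \emph{good}, meaning that it has length three or uses all three letters. The blow-down argument below is adapted from \cite[Section~5]{CP}.

\begin{lemma}\label{lem:RT}
The vertices $p,q$ have property RT with $\lambda$ if and only if the D-J class of $\lambda$ is the mod~$2$ reduction of a complete non-singular plane fan whose generators $\w_1,\dotsc,\w_m$, in cyclic order, satisfy $\w_q=-\w_p$.
\end{lemma}
\begin{proof}
We may take $\w_p=(1,0)$ and $\lambda(p)=\a=(1,0)$. Reflection in the horizontal axis does not change reductions. So it suffices to show that the good words from $\a$ to $\a$, with adjacent letters distinct, are exactly the reductions of the non-singular subdivisions of the upper half-plane.

Suppose that a subdivision has more than three rays. Let $\w$ be its first generator of maximal height, and let $\w',\w''$ be its neighbors. By non-singularity, $\w'+\w''=k\w$ for an integer $k$. Comparing heights gives $0<k<2$. Thus $k=1$, and all three letters occur.

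Conversely, the words of length three come from $(1,0),(e,1),(-1,0)$ with $e=0,1$. A longer good word contains three consecutive distinct letters $\alpha\beta\gamma$. It suffices to delete the middle letter of some such triple so that the word stays good. For then the shorter word is realized by induction, and inserting the sum of two adjacent generators restores the letter. We can delete $\beta$ unless the length is at least five and $\beta$ occurs only once. In that case the word alternates between $\alpha$ and $\gamma$ on each side of $\beta$. Up to symmetry, it contains $\gamma\alpha\beta\gamma$ and another $\alpha$, and we delete the displayed $\alpha$.
\end{proof}

\begin{theorem}[{Choi--Park \cite[Sections~5 and~6]{CP}}]\label{thm:real}
Let $m\ge4$. The small cover of $(\lambda,\cE)\in DJ(m,J)$ is a real toric manifold if and only if there are $p,q$ having property RT with $\lambda$ such that every member $(r,S)$ of $\cE$ with $S\ne\varnothing$ is $(p,\{p,q\})$ or $(q,\{p,q\})$.
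\end{theorem}

The integral statement behind the proof, that the wedges can shear the plane fan along one line only, is due to \cite[Section~3]{CP3}. We derive what we need from Lemma~\ref{lem:minor}.

\begin{proof}
Put the integer matrix of a fan in the form \eqref{eq:form}. By (F1), the columns $\w_1,\dotsc,\w_m$ of its upper left block generate a complete non-singular plane fan. For $u\in U$, the cones of $F(\sigma,U)$ and $F(\sigma,U\setminus\{u\})$ lie on opposite sides of their common wall, so their minors have opposite signs. By Lemma~\ref{lem:minor} and induction on $|U|$, all $\Delta(\sigma,U)$ equal $1$. The minors of orders one and two now give
\begin{equation}\label{eq:integral}
 x_u^\sigma(\bar u)=0,\qquad x_u^\sigma(\bar v)\,x_v^\sigma(\bar u)=0\qquad\text{for all }\sigma,u,v.
\end{equation}

By the first equation, the forms of $x_u$ all agree on $\w_{\bar u}$. Hence they can change only at a vertex $s$ with $\w_s=\pm\w_{\bar u}$. So if $x_u$ is not linear, then $-\w_{\bar u}$ is a generator and $x_u$ has exactly two forms, one on each side of the line $L_u=\R\w_{\bar u}$. Their difference has kernel $L_u$.

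Suppose that $x_u$ and $x_v$ are not linear and $L_u\ne L_v$. Choose an edge $\sigma$ whose cone lies in the cone spanned by $-\w_{\bar u}$ and $-\w_{\bar v}$. Then $L_u$ separates this cone from $\w_{\bar v}$, so $x_u^\sigma(\bar v)\ne0$ by \eqref{eq:difference}. Likewise $x_v^\sigma(\bar u)\ne0$, contradicting \eqref{eq:integral}. Thus all non-linear $x_u$ have the same line, which contains two generators $\w_p=-\w_q$. If all $x_u$ are linear, choose any such $p,q$ by (F2). The pair $p,q$ has property RT by Lemma~\ref{lem:RT}. Since $S_u$ is the set of vertices where the forms of $x_u$ change modulo $2$, the family $\cE$ is as stated.

Conversely, take a plane fan from Lemma~\ref{lem:RT} with $\w_p=-\w_q=(1,0)$. Let $h$ be the second coordinate and put $h^+=\max(h,0)$. Let $\epsilon_u=1$ if $S_u\ne\varnothing$, and $\epsilon_u=0$ otherwise. Define an integer matrix $\Lambda$ by \eqref{eq:form}, with upper left block $(\w_1\,\cdots\,\w_m)$ and
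\[
 x_u(r)=\epsilon_u\,h^+(\w_r).
\]
The forms of $x_u$ are $\epsilon_uh$ above the axis and $0$ below it, so $\Lambda$ reduces to $(\lambda,\cE)$. If $x_u^\sigma(\bar v)\ne0$, then $\bar u\in\{p,q\}$ and $\bar v\notin\{p,q\}$. Hence all $\Delta(\sigma,U)$ equal $1$, and $\Lambda$ is characteristic.

Let $C$ be the set of non-negative vectors $t\in\R^{[m]\cup W}$ whose support is a face of $P_m(J)$. The cones defined by $\Lambda$ form a complete fan provided that $\Lambda\colon C\to\R^n$ is bijective. To check this, put
\[
 \mu_r=\min_k t_{r_k},\qquad \xi=\sum_r\mu_r\w_r,\qquad z_u=t_u-t_{\bar u}.
\]
We have $t\in C$ if and only if $\mu$ is non-negative and supported on a face of $P_m$. Also $t_r=\mu_r+d_r$, where $d_r=\max(\{0\}\cup\{-z_u\mid\bar u=r\})$. As the plane fan is complete, $t\mapsto(\xi,z)$ is a bijection $C\to\R^2\times\R^W$. Since $h^+$ is linear on each plane cone, the equation $\Lambda t=(\eta,y)$ reads
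\[
 \eta=\xi+\sum_r d_r\w_r,\qquad y_u=z_u+\epsilon_u\Bigl(h^+(\xi)+\sum_r d_rh^+(\w_r)\Bigr).
\]
Because $h(\w_p)=h(\w_q)=0$, this system is triangular. It determines in turn the $z_u$ with $\bar u\notin\{p,q\}$, the $d_r$ with $r\notin\{p,q\}$, the number $h(\xi)$, the remaining $z_u$, and the first coordinate of $\xi$. So it has exactly one solution.
\end{proof}

\section{Summary}\label{sec:summary}
The proof of Theorem~\ref{thm:main} gives one matrix for each small cover over $P_m(J)$. Fix an edge $\sigma_0$. Choose $\lambda$ and pairwise $\lambda$-related e-sets $(\bar u,S_u)$, $u\in W$. In \eqref{eq:form}, let the row of $X$ indexed by $u$ have a $1$ in the column $\bar u$ and in each column $q\in\Omega_{\sigma_0}(S_u)$ with $\lambda(q)\ne\lambda(\bar u)$, and zeros elsewhere. Theorem~\ref{thm:real} tells which of these matrices come from fans.

\begin{example}
Let $J=(2,1,1,2,1,1)$ and $\lambda=\a\c\a\b\c\b$, and take the e-sets $(1,\{1,3\})$ and $(4,\{4,6\})$. They are related, since $\Omega_4(\{1,3\})$ and $\Omega_1(\{4,6\})$ are the disjoint paths $1,2,3$ and $4,5,6$. With $\sigma_0=\{6,1\}$ we obtain
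\[
 \Lambda=\left(\begin{array}{cccccc|cc}
 1&1&1&0&1&0&0&0\\
 0&1&0&1&1&1&0&0\\ \hline
 1&1&0&0&0&0&1&0\\
 0&0&0&1&1&0&0&1
 \end{array}\right).
\]
The matrix defining $\Delta(\sigma,W)$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for $\sigma=\{2,3\}$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ for $\sigma=\{5,6\}$. Thus the order which makes it upper triangular does depend on the edge. By Theorem~\ref{thm:real}, this small cover is not a real toric manifold.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBCG}
A.~Bahri, M.~Bendersky, F.~R. Cohen, and S.~Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, Homology Homotopy Appl. \textbf{17} (2015), 137--160.

\bibitem{Choi}
S.~Choi, \emph{The number of small covers over cubes}, Algebr. Geom. Topol. \textbf{8} (2008), 2391--2399.

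\bibitem{CMS}
S.~Choi, M.~Masuda, and D.~Y. Suh, \emph{Quasitoric manifolds over a product of simplices}, Osaka J. Math. \textbf{47} (2010), 109--129.

\bibitem{CP1}
S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. (2) \textbf{68} (2016), 91--138.

\bibitem{CP2}
S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. \textbf{69} (2017), 767--789.

\bibitem{CP3}
S.~Choi and H.~Park, \emph{Wedge operations and a new family of projective toric manifolds}, Israel J. Math. \textbf{219} (2017), 353--377.

\bibitem{CP}
S.~Choi and H.~Park, \emph{Small covers over wedges of polygons}, J. Math. Soc. Japan \textbf{71} (2019), 739--764; arXiv:1703.04768.

\bibitem{CV}
S.~Choi and M.~Vall\'ee, \emph{An algorithmic strategy for finding characteristic maps over wedged simplicial complexes}, Pacific J. Math. \textbf{320} (2022), 13--43; arXiv:2111.07298.

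\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies, vol.~131, Princeton University Press, 1993.

\bibitem{MP}
M.~Masuda and T.~E. Panov, \emph{Semifree circle actions, Bott towers, and quasitoric manifolds}, Sb. Math. \textbf{199} (2008), 1201--1223.

\end{thebibliography}
\end{document}
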